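\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\usepackage[body={16cm,23cm]}{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Qv}{{\mathbf Q}}
\newcommand{\Vv}{{\mathbf V}}

\begin{document}
\title{Boson-Fermion correspondence and Wronskian solutions of the T-system
for basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsuboi solved the T-system of type $B_r$ by means of the Q-functions of $gl(2r|1)$.
We establish a correspondence in the opposite direction for the superalgebras
$sl(M|N)$, $osp(M|2s)$, $F(4)$ and $G(3)$, whenever the Killing form is non-zero.
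The Bethe ansatz equations of each of them are those of a periodic braid word of an
ordinary simply laced group $G$, and the Baxter Q-functions are generalized minors on $G$.
From this we obtain a closed bilinear T-system for each of these superalgebras,
together with its Wronskian solution.
We also determine all the pole-free functions of the analytic Bethe ansatz.
The T-functions form a ring of classical invariants of
$GL_N$, $SL_N$, $SO_{2l}$, $SL_2^3$ or $SL_3$,
and every T-function is a Laurent polynomial in the members of the T-system.
\end{abstract}
Keywords: Baxter Q-function, Boson-Fermion correspondence, Lie superalgebra,
T-system, Wronskian solution

\section{Introduction}
This paper takes up the first of the problems listed in section 4 of \cite{T21},
which asks for Wronskian formulas of T-functions for all quantum affine superalgebras
and super Yangians.

For an ordinary simple Lie algebra, the eigenvalues of the transfer matrices (T-functions)
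are well understood. They are Laurent polynomials in Baxter Q-functions whose poles cancel
under the Bethe ansatz equations \cite{Re83,KS95}. They form a polynomial ring
\cite{FR99,FM01}, and a distinguished family of them obeys the T-system \cite{KNS94,KNS10}.
For superalgebras, closed T-systems were found for $sl(M|N)$ \cite{T97},
$osp(1|2s)$ \cite{T99} and $osp(2|2s)$ \cite{T99-2}, and partial ones for the other
orthosymplectic algebras \cite{T99}.
The representation theory has advanced recently (see for example \cite{HuL26,DM26}),
but we know of no published closed T-system with spinorial members for general $osp(M|2s)$,
and of no T-system for $F(4)$ or $G(3)$.

Wronskian solutions are the analogues of the Weyl character formula.
They are known for type $A$ \cite{KLWZ97}, the simply laced types \cite{ESV20}
and $gl(M|N)$ \cite{T09}.
In \cite{T21} the solution of type $B_r$ was obtained by folding that of $gl(2r|1)$,
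and in \cite{T23} Wronskian expressions for the orthosymplectic algebras were proposed
by the same method. That method starts from $gl(M|N)$, so it does not reach the exceptional
superalgebras. Nor does it tell us whether all the T-functions have been found.

Here we use the Boson-Fermion correspondence to remove the fermions.
To a superalgebra $\g$ we attach an ordinary simply laced group $G$, a periodic word in
its simple reflections, and a reductive group $H$. For instance, $F(4)$ corresponds to
$(G,H)=(SL_6,SL_2^3)$ and $G(3)$ to $(Spin_8,SL_3)$. We prove the following.
\begin{itemize}
\item The Q-functions of $\g$ are generalized minors of a sequence of elements of $G$.
The pole-free Laurent polynomials are exactly the highest weight vectors in the ring of
functions of such sequences (Theorem \ref{th1} (i), (ii)).
\item The T-functions are the $H$-invariant polynomials of an explicit sequence of vectors
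or matrices (Theorem \ref{th1} (iii)). Thus generators, and all the functional relations
among them, are given by classical invariant theory.
\item There is a closed T-system, of the same form for all $\g$. It has a Wronskian solution
and it determines every T-function (Theorem \ref{th2}). For $\g=osp(2r+1|0)$ it is
the T-system treated in \cite{T21}.
\end{itemize}

Several ingredients are known. The quivers of words and their exchange relations come from
\cite{FZ99,BFZ05,SW21}, and the argument of Lemma \ref{lem:pole} below is a version for
infinite words of arguments used there. For ordinary quantum affine algebras, the relation
between T-systems and infinite words is due to \cite{HL16,FO21,KKOP24}, and descriptions of
Q-functions by sequences of group elements appear in \cite{FL25,GHL26,Ze26}.
These correspond to trivial $H$. Lemma \ref{lem:gauge} is a variant of the cross-section
theorems of \cite{Se11,HeL12}. Our choice of the pairs $(G,H)$ was guided by the dualities
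between W-superalgebras and cosets of ordinary W-algebras \cite{FS04,GR19}.
What we add is the realization of the Bethe ansatz of superalgebras by words,
and its consequences stated above.

In section 2 we define pole-free functions and recall the QQ-relations for words.
In section 3 we state and prove the results. Section 4 contains concluding remarks.

We use additive shifts of the spectral parameter. The multiplicative case, with $q$ not a root
of unity, differs only in notation. We work with one fixed system of simple roots for each $\g$,
and the term T-function always has its meaning in the analytic Bethe ansatz.

\section{T- and Q-functions}
\subsection{Pole-free functions}
Let $\g$ be a basic classical Lie superalgebra with simple roots $\beta_1,\dots,\beta_n$,
each of them even or isotropic. We assume that the matrix $C_{ab}=(\beta_a|\beta_b)$ is integral
and non-degenerate. Let $\Lambda\subset\{1,\dots,n\}\times\Z$ be stable under
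$(a,u)\mapsto(b,u\pm C_{ab})$ whenever $C_{ab}\neq0$.
For $v=(a,u)\in\Lambda$ we introduce an indeterminate $Q_v=Q_a(u)$, and set
\begin{align}
P^{\pm}_v=\prod_{b:\,C_{ab}\ne0}Q_b(u\pm C_{ab}),\qquad
Y_v=\frac{P_v^+}{P_v^-},\qquad
Q'_v=\frac{P_v^++P_v^-}{Q_v}. \label{PY}
\end{align}
The Bethe ansatz equation says that $Y_v=-1$ when $Q_v=0$. As usual the vacuum parts are
suppressed. Boundary twists and the signs of the grading are absorbed by rescalings
$Q_a(u)\to\zeta_a^uQ_a(u)$, which is possible since $\det C\ne0$.
For our choices of $\Lambda$, the set $\{1,\dots,n\}\times\C$ is a disjoint union of translates
of $\Lambda$. The equations do not couple different translates, so it is enough to treat one.

A Laurent polynomial $F$ in the $Q_v$ has no pole at $Q_v=0$ under the Bethe ansatz equation if,
for each $j\ge1$, its coefficient of $Q_v^{-j}$ is divisible by $(P_v^++P_v^-)^j$.
Equivalently, $F$ belongs to
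\begin{align}
\Kc_v=\C[Q_v,\;Q_v',\;Q_{v'}^{\pm1}\ (v'\neq v)].
\end{align}
We call $\Pc=\bigcap_{v\in\Lambda}\Kc_v$ the ring of \emph{pole-free functions}.
Let $\deg_a$ be the total degree in the variables $Q_a(u)$ with $a$ fixed.
A \emph{T-function} is a pole-free function which is homogeneous of degree zero for every $\deg_a$.
The T-functions form a ring $\Tc$.
These are the conditions imposed in \cite{Re83,KS95,T97,T99}.
For ordinary algebras they are the screening conditions for $q$-characters \cite{FR99,FM01}.

\subsection{QQ-relations for periodic words}
Let $G$ be a simple, simply connected, simply laced complex group, with maximal torus $A$,
opposite maximal unipotent subgroups $U,U^-$, simple roots $\alpha_i$ and fundamental
weights $\omega_i$. We write $j\sim i$ for adjacent nodes, and define $i^*$ by
$w_0\omega_i=-\omega_{i^*}$. Let $v_i\in V(\omega_i)$ be a highest weight vector.
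In the subgroup $SL_2$ of the node $i$, put
\begin{align*}
x_i(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
y_i(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
\bar s_i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
b_i(z)=x_i(z)\bar s_i .
\end{align*}
For $w$ in the Weyl group, let $\bar w$ be the product of the $\bar s_i$ along a reduced word,
and let $U(w)=U\cap\bar wU^-\bar w^{-1}$. The products of the $b_i(z)$ along that word
parametrize $U(w)\bar w$ isomorphically.

Let $\Delta_{w\omega_i,w'\omega_i}(g)$ be the coefficient of $\bar wv_i$ in $g\bar w'v_i$,
and let $\Delta_i=\Delta_{\omega_i,\omega_i}$.
If $ws_i$ is longer than $w$, then [Theorem 1.17 in \cite{FZ99}] gives
\begin{align}
\Delta_{w\omega_i,\omega_i}\Delta_{ws_i\omega_i,s_i\omega_i}
-\Delta_{ws_i\omega_i,\omega_i}\Delta_{w\omega_i,s_i\omega_i}
=\prod_{j\sim i}\Delta_{w\omega_j,\omega_j}. \label{FZ}
\end{align}

Let $(i_t)_{t\in\Z}$ be a periodic word containing every node. We write $t^-$ and $t^+$ for
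the previous and the next occurrence of the letter $i_t$. Consider sequences $(g_t)_{t\in\Z}$
in $G$ such that
\begin{align}
g_t=g_{t-1}b_{i_t}(z_t),\qquad z_t\in\C. \label{frame}
\end{align}
Their ring of polynomial functions is $\Rc=\C[G][z_t:t\in\Z]$, where any one of the $g_t$ may be
taken as the coordinate on $G$. The group $G$ acts by left multiplication, and $\Rc^G=\C[z_t:t\in\Z]$.

For $i=i_t$ we define
\begin{align}
\Qv_t=g_tv_i,\qquad X_t=\Delta_i(g_t),\qquad \hat X_t=\Delta_{s_i\omega_i,\omega_i}(g_t),\qquad
D_t=\prod_{j\sim i}\Delta_j(g_t).
\end{align}
We say that $X_t$ is \emph{created} at time $t$ on the node $i$.
Since $b_i(z)v_j=v_j$ for $j\ne i$, the minor $\Delta_j(g_t)$ is the variable most recently
created on the node $j$. In particular $D_t$ is a monomial in the $X$'s. From \eqref{frame} we have
\begin{align}
\Qv_t=z_t\Qv_{t^-}+g_{t-1}\bar s_iv_i. \label{lin}
\end{align}
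Thus \eqref{FZ} for $w=1$, evaluated at $g_{t-1}$, is the QQ-relation
\begin{align}
X_{t^-}\hat X_t-X_t\hat X_{t^-}=D_t. \label{QQ}
\end{align}
Eliminating $\hat X_t$ between the relations for $t$ and $t^+$, we obtain
\begin{align}
X_{t^+}D_t+X_{t^-}D_{t^+}=X_tW_t,\qquad W_t=X_{t^-}\hat X_{t^+}-X_{t^+}\hat X_{t^-}. \label{TQ}
\end{align}
So the Bethe ansatz equation of the word is $Y_t=-1$ when $X_t=0$, where
\begin{align}
Y_t=\frac{X_{t^+}D_t}{X_{t^-}D_{t^+}}. \label{Yt}
\end{align}

\subsection{Blocks and a second symmetry}\label{sec:block}
Suppose that the word is cut periodically into blocks $t_{\kappa-1}<t\le t_\kappa$
($\kappa\in\Z$, $t_0=0$), and that the block $\kappa$ is a reduced word for $w_\kappa$.
Suppose also that a periodic sequence of sets of nodes $K_\kappa$ is given, with two properties.
\begin{itemize}
\item[(L1)] $w_\kappa$ maps $\{\alpha_k:k\in K_\kappa\}$ onto $\{\alpha_k:k\in K_{\kappa-1}\}$.
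\item[(L2)] Let $w_*$ be the element for which the roots of $U(w_*)$ are the positive roots outside
the span of $\{\alpha_k:k\in K_0\}$. Then some word $(i_1,\dots,i_\ell)$ can be changed by braid
moves into a word which begins with a reduced word for $w_*$.
\end{itemize}
Let $L_\kappa$ be the semisimple subgroup generated by the subgroups $SL_2$ of the nodes in $K_\kappa$,
and put $L=L_0$, $U_L=U\cap L$. Write $g_{t_\kappa}=g_{t_{\kappa-1}}e_\kappa\bar w_\kappa$ with
$e_\kappa\in V_\kappa:=U(w_\kappa)$. By (L1), $\bar w_\kappa$ conjugates $L_\kappa$ onto
$L_{\kappa-1}$, preserving positive roots, and $L_{\kappa-1}$ normalizes $V_\kappa$.
For $l_0\in L$ define $l_\kappa=\bar w_\kappa^{-1}l_{\kappa-1}\bar w_\kappa$. Then
\begin{align}
g_{t_\kappa}\mapsto g_{t_\kappa}l_\kappa,\qquad
e_\kappa\mapsto l_{\kappa-1}^{-1}e_\kappa l_{\kappa-1} \label{Lact}
\end{align}
defines a rational action of $L$ on $\Rc$ which commutes with that of $G$.
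In all our examples $V_\kappa$ is abelian, hence a linear representation of $L$. Thus
\begin{align}
\Rc^G=\C[\Vv]:=\bigotimes_{\kappa\in\Z}\C[V_\kappa], \label{RG}
\end{align}
the ring of polynomials in the coordinates of all the $e_\kappa$.

\section{T- and Q-functions for the superalgebras}
\subsection{Root systems and words}\label{sec:data}
For the classical series we use signs $p_a=\pm$, an orthogonal basis with
$(\epsilon_a|\epsilon_a)=p_a$, and $\beta_a=\epsilon_a-\epsilon_{a+1}$ unless otherwise stated.

\paragraph{(A) $sl(M|N)$, $M>N\ge1$.}
Fix $1\le h\le M-N$ and take
\begin{align}
(p_1,\dots,p_{M+N})=(+^h,(-,+)^N,+^{M-N-h}). \label{signA}
\end{align}

\paragraph{(B) $osp(2r+1|2s)$, $r\ge1$, $s\ge0$.}
Let $M>N$ be the two numbers $2r$ and $2s+1$, and let $h=(M-N+1)/2$, $n=r+s$.
Then \eqref{signA} has the form $(p_1,\dots,p_n,-p_n,p_n,\dots,p_1)$.
We take its first $n$ signs, and $\beta_n=\epsilon_n$.

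\paragraph{(D) $osp(2r|2s)$, $r,s\ge1$, $r\ne s+1$.}
Let $m>l$ be the two numbers $r$ and $s+1$, and let $h=m-l$, $n=r+s$.
We may assume $m\ge3$, since $osp(2|2)=sl(2|1)$. We take $\beta_n=\epsilon_{n-1}+\epsilon_n$ and
\begin{align}
(p_1,\dots,p_{n-1})=(+^h,(-,+)^{l-1}),\qquad
p_n=\begin{cases}+&\text{if } m=r,\\-&\text{if } m=s+1.\end{cases}
\end{align}
In (B) and (D) the sign $p_n$ occurs $r$ times, and marks the orthogonal coordinates.

\paragraph{(F) $F(4)$.}
With $(\varepsilon_i|\varepsilon_j)=2\delta_{ij}$ and $(\delta|\delta)=-6$, we take
\[
\beta_1=\varepsilon_1-\varepsilon_2,\quad
\beta_2=\tfrac12(\delta-\varepsilon_1+\varepsilon_2-\varepsilon_3),\quad
\beta_3=\varepsilon_3,\quad
\beta_4=\tfrac12(-\delta+\varepsilon_1+\varepsilon_2-\varepsilon_3).
\]

\paragraph{(G) $G(3)$.}
With $(\varepsilon_i|\varepsilon_j)=3\delta_{ij}-1$ and $(\delta|\delta)=-2$, we take
\[
\beta_1=\varepsilon_1,\qquad \beta_2=\delta-\varepsilon_1,\qquad \beta_3=\varepsilon_2-\delta .
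\]
The last two systems are obtained from the distinguished ones by two odd reflections.
Their matrices are
\begin{align}
C_{F(4)}=\begin{pmatrix}4&-2&0&0\\-2&0&-1&2\\0&-1&2&-1\\0&2&-1&0\end{pmatrix},\qquad
C_{G(3)}=\begin{pmatrix}2&-2&-1\\-2&0&3\\-1&3&0\end{pmatrix}. \label{Cexc}
\end{align}
The list contains every basic classical Lie superalgebra with non-zero odd part and non-zero
Killing form, except $osp(1|2s)$, which has no isotropic roots and whose T-system is known \cite{T99}.

We attach the following data to these algebras.
\begin{center}
\begin{tabular}{c|c|l|c}
 & $G$ & one period of the word & $H$\\\hline
(A)& $SL_M$ & $1,2,\dots,M-1,\ h+N-1,\dots,h+1,h$ & $GL_N$\\
(B)& $SL_M$ & the same as for (A) & $SL_N$\\
(D)& $Spin_{2m}$ & $1,2,\dots,m,\ m-2,\dots,h+1,h$ & $SO_{2l}$\\
(F)& $SL_6$ & $(2,1,3,2),\ (4,5,3,4)$ & $SL_2^3$\\
(G)& $Spin_8$ & $(1,0,2),\ (3,0,1),\ (2,0,3)$ & $SL_3$
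\end{tabular}
\end{center}
In (D) the spinor nodes are $m-1$ and $m$, and the descending part is empty if $l=1$.
In (G) the central node is $0$. The blocks and the $H$-modules $V_\kappa$ are as follows.
\begin{itemize}
\item In (A) and (B), $(h,\dots,h+N-1)$ and $(h+N-1,\dots,h)$ are blocks. They give $\C^N$ and its dual.
The other $M-N-1$ letters are blocks by themselves and give trivial modules.
We put $K_0=\{h+1,\dots,h+N-1\}$.
\item In (D), $(h,\dots,m,m-2,\dots,h)$ is a block, and gives $\C^{2l}$.
The other $h-1$ letters give trivial modules.
We put $K_0=\{h+1,\dots,m\}$ if $l\ge2$, and $K_0=\emptyset$ if $l=1$.
\item In (F) the blocks are the brackets, and $K_0=\{1,3,5\}$. Each block gives $\C^2\otimes\C^2$,
for the three pairs of factors of $H$ in turn.
\item In (G) the blocks are the brackets, and $K_0=\{0,2\}$. They give $\C^3$ and its dual alternately.
\end{itemize}
The group $H$ acts as $L$ does, except that in (A), and in (D) with $l=1$, it contains an
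additional one dimensional torus.

\subsection{Boson-Fermion correspondence}
\begin{theorem}\label{th1}
In each of the cases above there is a set $\Lambda$ and a bijection $\Z\to\Lambda$, $t\mapsto v$,
given in subsection \ref{sec:match}, such that the substitution $Q_v=X_t$ has the following properties.
\begin{itemize}
\item[(i)] $Y_v=Y_t$. That is, the Bethe ansatz equations of $\g$ are those of the word.
\item[(ii)] It is an isomorphism from $\Pc$ onto $\Rc^{U^-\times U_L}$.
\item[(iii)] It restricts to an isomorphism from $\Tc$ onto $\C[\Vv]^H$.
\end{itemize}
\end{theorem}

By (ii), each Q-function of $\g$ is the highest component of an irreducible multiplet of $G\times L$.
Applying this group to \eqref{QQ} gives QQ-relations for the other components.

By (iii), the two fundamental theorems of invariant theory \cite{Weyl} give a presentation of $\Tc$.
For example, for $osp(2r+1|2s)$ the period $\nu$ contributes $M-N-1$ free generators, a vector $\xi_\nu$
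and a covector $\eta_\nu$. The remaining generators of $\Tc$ are
\begin{align}
\eta_\nu(\xi_{\nu'}),\qquad \det(\xi_{\nu_1},\dots,\xi_{\nu_N}),\qquad
\det(\eta_{\nu_1},\dots,\eta_{\nu_N}).
\end{align}
All relations follow from the multiplication rule for determinants and from the linear dependence of
$N+1$ vectors or covectors. For $F(4)$, the ring is generated by traces of closed products of the
$2\times2$ matrices $e_\kappa$ and their adjugates. We also obtain ring isomorphisms
\begin{align}
\Tc_{G(3)}\cong\Tc_{osp(5|2)},\qquad
\Tc_{osp(2r|2s)}\cong\Tc_{osp(2s+2|2r-2)}\quad(r\ge s+2\ge3).
\end{align}
If $H\ne1$, there are indecomposable quadratic invariants joining arbitrarily distant blocks.
So, in contrast to the ordinary case, $\Tc$ is not generated by finitely many functions and their shifts.

\subsection{Wronskian solutions of the T-system}
Let $\langle\ ,\ \rangle$ be the invariant pairing of $V(\omega_{i^*})$ with $V(\omega_i)$ such that
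$\langle v_{i^*},\bar w_0v_i\rangle=1$. For integers $x\le y$ we define
\begin{align}
T_i(x,y)=\langle g_xv_{i^*},\,g_yv_i\rangle=\Delta_{w_0\omega_i,\omega_i}(g_x^{-1}g_y). \label{Wr}
\end{align}
This is the pairing of two of the vectors $\Qv_t$. Hence it is a sum of $\dim V(\omega_i)$ products of
two Q-functions, however large $y-x$ is. It changes with $y$ only at the letters $i$,
and with $x$ only at the letters $i^*$.

\begin{theorem}\label{th2}
\begin{itemize}
\item[(i)] The $T_i(x,y)$ are pole-free Laurent polynomials in the Q-functions of $\g$,
with non-negative integer coefficients. With $\tau_t=D_t/(X_{t^-}X_t)$ they are given by
\begin{align}
T_i(x,y)=\Delta_{i^*}(g_x)\,\Delta_i(g_y)\,
\Delta_{w_0\omega_i,\omega_i}\bigl(y_{i_{x+1}}(\tau_{x+1})\cdots y_{i_y}(\tau_y)\bigr). \label{tab}
\end{align}
\item[(ii)] For $x<y$ with $i_x=i^*$ and $i_y=i$, they satisfy the T-system
\begin{align}
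T_i(x-1,y-1)\,T_i(x,y)=T_i(x-1,y)\,T_i(x,y-1)+\prod_{j\sim i}T_j(x,y). \label{Tsys}
\end{align}
This system determines all its members from finitely many of them and their shifts by periods.
\item[(iii)] Let $F\in\Tc$. For all sufficiently negative $x$, $F$ is unchanged by the substitution
$X_t\mapsto T_{i_t}(x,t)$. In particular, every T-function is a Laurent polynomial in the
Wronskians \eqref{Wr}.
\end{itemize}
\end{theorem}

Formula \eqref{tab} plays the role of the tableau sum. Suppose that $H$ is semisimple,
$x=t_\kappa$, $y=t_{\kappa'}$, $i^*\notin K_\kappa$ and $i\notin K_{\kappa'}$.
Then $T_i(x,y)$ is $G\times L$-invariant, so it is a T-function.
In general it is the highest component of an $L$-multiplet and may have non-zero degree.
Such members take part in \eqref{Tsys} on the same footing as the others.

\subsection{Proof of the correspondence of the equations}\label{sec:match}
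We define the bijection and prove Theorem \ref{th1} (i). In each case $\Lambda$ is the set of labels
which occur, and its stability follows from the formulas for $Y_t$.

\paragraph{Case (A).}
Call a node $i$ of $G$ double if $h\le i\le h+N-1$, and single otherwise.
Let $f_{i,\nu}$ and $f'_{i,\nu}$ be the first and the last variable created on $i$ in the period $\nu$.
They coincide if $i$ is single. We set them equal to $1$ for $i=0,M$.
We have $D_t=f_{i-1,\nu}f'_{i+1,\nu-1}$ at an ascending letter $i$, and
$D_t=f_{i-1,\nu}f'_{i+1,\nu}$ at a descending one. Writing $Y(X_t)$ for $Y_t$, we get
\begin{align}
Y(f_{i,\nu})&=\frac{f_{i,\nu+1}\,f_{i-1,\nu}\,f'_{i+1,\nu-1}}{f_{i,\nu-1}\,f_{i-1,\nu+1}\,f'_{i+1,\nu}}
&&(i\text{ single}), \label{Y1}\\
Y(f_{i,\nu})&=\frac{f'_{i,\nu}\,f'_{i+1,\nu-1}}{f'_{i,\nu-1}\,f'_{i+1,\nu}},\qquad
Y(f'_{i,\nu})=\frac{f_{i,\nu+1}\,f_{i-1,\nu}}{f_{i,\nu}\,f_{i-1,\nu+1}}
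&&(i\text{ double}). \label{Y2}
\end{align}
Let $a$ be the position of the $i$-th plus sign in \eqref{signA}. Then $i$ is double exactly when
$p_{a+1}=-$. With $d_a=p_1+\dots+p_a$, we set
\begin{align}
f'_{i,\nu}=Q_a(2\nu+d_a),\qquad f_{i,\nu}=Q_{a+1}(2\nu+d_{a+1})\quad\text{if $i$ is double}. \label{dict}
\end{align}
Thus $\Lambda=\{(a,u):u\equiv a \bmod 2\}$. The numerators in \eqref{Y1}, \eqref{Y2} become
\begin{align*}
&Q_a(u+2)Q_{a-1}(u-1)Q_{a+1}(u-1)&&\text{for } Y(Q_a(u)),\ i\text{ single},\\
&Q_a(u+1)Q_{a+2}(u-1)&&\text{for } Y(Q_{a+1}(u)),\ i\text{ double},\\
&Q_{a+1}(u+1)Q_{a-1}(u-1)&&\text{for } Y(Q_a(u)),\ i\text{ double},
\end{align*}
and the denominators have the opposite shifts. This is \eqref{PY}, because
$C_{aa}=p_a+p_{a+1}$ and $C_{a,a+1}=-p_{a+1}$.

\paragraph{Case (B).}
We compose \eqref{dict} with the folding $Q_{2n+1-a}=Q_a$ of \cite{T21,T23}.
Since $a$ and $2n+1-a$ have opposite parity, this maps the set $\Lambda$ of (A) \emph{bijectively}
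onto $\{1,\dots,n\}\times\Z$. The ratios $Y$ for the two middle nodes both become
\[
\frac{Q_n(u+p_n)Q_{n-1}(u-p_n)}{Q_n(u-p_n)Q_{n-1}(u+p_n)},
\]
which is \eqref{PY} for $\beta_n=\epsilon_n$. The other nodes match because \eqref{signA} is palindromic.

\paragraph{Case (D).}
For $i\le m-2$ we use \eqref{dict}, the double nodes being $h\le i\le m-2$.
Then \eqref{Y1} and \eqref{Y2} hold with $f'_{m-1,\nu}$ replaced by $f_{m-1,\nu}f_{m,\nu}$.
For the spinor nodes we have
\[
Y(f_{i,\nu})=\frac{f_{i,\nu+1}\,f_{m-2,\nu}}{f_{i,\nu-1}\,f_{m-2,\nu+1}}\qquad(i=m-1,m).
\]
If $p_n=+$, we set $(f_{m-1,\nu},f_{m,\nu})=(Q_{n-1}(u),Q_n(u))$ with $u=2\nu+d_{n-1}$.
If $p_n=-$, we do the same, but interchange $Q_{n-1}$ and $Q_n$ for odd $\nu$.
This gives \eqref{PY}, because $C_{n-2,n-1}=C_{n-2,n}=-1$, $C_{n-1,n-1}=C_{nn}=1+p_n$ and $C_{n-1,n}=1-p_n$.

\paragraph{Cases (F) and (G).}
In (F), let the block $\kappa$ create $Q_2(2\kappa-1)$, $Q_1(2\kappa+1)$, $Q_3(2\kappa)$, $Q_4(2\kappa+1)$,
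in this order. In (G), let it create $Q_2(2\kappa)$, $Q_1(2\kappa)$, $Q_3(2\kappa+1)$.
From the words we read off the following tables, for (F) and (G) respectively.
\begin{align}
&\begin{array}{c|c|l}
X_t&X_{t^-}&D_t\\\hline
Q_1(u)&Q_1(u-4)&Q_2(u-2)\\
Q_2(u)&Q_4(u-2)&Q_1(u-2)Q_3(u-1)\\
Q_3(u)&Q_3(u-2)&Q_2(u-1)Q_4(u-1)\\
Q_4(u)&Q_2(u-2)&Q_1(u)Q_3(u-1)
\end{array}\\[6pt]
&\begin{array}{c|c|l}
X_t&X_{t^-}&D_t\\\hline
Q_1(u)&Q_1(u-2)&Q_2(u)Q_2(u-2)Q_3(u-1)\\
Q_2(u)&Q_3(u-3)&Q_1(u-2)\\
Q_3(u)&Q_2(u-3)&Q_1(u-1)
\end{array}
\end{align}
Substituting them into \eqref{Yt} gives \eqref{PY} with the matrices \eqref{Cexc}.
For example, in (F) the successor of $Q_4(u)$ is $Q_2(u+2)$, so that
\[
Y(Q_4(u))=\frac{Q_2(u+2)\,Q_1(u)Q_3(u-1)}{Q_2(u-2)\,Q_1(u)Q_3(u+1)}
=\frac{Q_2(u+2)Q_3(u-1)}{Q_2(u-2)Q_3(u+1)} .
\]
This proves Theorem \ref{th1} (i).

\subsection{Proof of the description of pole-free functions}
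\begin{lemma}\label{lem:L}
The blocks in subsection \ref{sec:data} satisfy (L1) and (L2), and the $V_\kappa$ are as stated there.
\end{lemma}
\begin{proof}
(A), (B). Put $k=M-N$ and $\theta=\sigma_1\cdots\sigma_k$ in the braid group on $k+1$ strands.
The period is obtained from $\theta\sigma_h$ by replacing the strand which starts at position $h+1$
with $N$ parallel strands. The blocks come from the crossings of $\theta\sigma_h$.
The two long blocks carry one strand across this cable, from opposite sides.
This gives (L1) and the modules $V_\kappa$. Since $\theta\sigma_j\theta^{-1}=\sigma_{j+1}$,
the braid $\theta\sigma_h$ is conjugate to $\theta\sigma_1$, whose $k$-th power is the full twist.
The full twist is central, so $(\theta\sigma_h)^k$ is the square of the half twist.
The cabled half twist is a reduced word for $w_*$. Positive words which give the same braid are
related by braid moves \cite{Ga69}, and (L2) follows.

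(D). In the standard coordinates, the long block changes the signs of the $h$-th and the $m$-th
coordinate. It preserves $K_0$ and interchanges $\alpha_{m-1}$ and $\alpha_m$ if $l\ge2$.
The roots of its $V_\kappa$ are $\varepsilon_h\pm\varepsilon_j$ with $j>h$.
The $h$-th power of the period is $-1$ on the first $h$ coordinates, and at most changes the sign of
the last of the others. So it equals $w_*$. Its length is $m(m-1)-l(l-1)=h(m+l-1)$, which is
the number of letters in $h$ periods. Hence these form a reduced word for $w_*$.

(F). The word is obtained from $\sigma_1\sigma_2\sigma_1\sigma_2\cdots$ on three strands by doubling
every strand. The first three blocks form a reduced word for $w_*$.

(G). The block $(a,0,b)$ maps $\alpha_a\mapsto\alpha_0$ and $\alpha_0\mapsto\alpha_b$.
So (L1) holds with $K_1=\{0,1\}$ and $K_2=\{0,3\}$.
The roots $s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$ for $1\le t\le9$ are
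\[
\alpha_1,\ \alpha_1+\alpha_0,\ \alpha_1+\alpha_0+\alpha_2;\qquad
\gamma,\ \gamma+\alpha_2,\ \gamma+\alpha_2+\alpha_0;\qquad
\alpha_3,\ \alpha_3+\alpha_0,\ \alpha_3+\alpha_0+\alpha_2,
\]
where $\gamma=\alpha_1+\alpha_0+\alpha_3$. These are all the roots of $U(w_*)$, and consecutive
triples are the weights of mutually dual representations of $L$.
\end{proof}

We next introduce gauge transformations. Any $\phi\in U$ can be written as $x_i(c)\phi'$, with $\phi'$
in the unipotent radical of the minimal parabolic subgroup of the node $i$.
Then $b_i(z)^{-1}\phi\,b_i(z')\in U$ if and only if $z'=z-c$.
Hence, given a solution $(g_t)_{t\ge x}$ of \eqref{frame} and $\phi_x\in U$, there is a unique solution
of the form $(g_t\phi_t)_{t\ge x}$ with all $\phi_t\in U$.
We call this action of $U$ the \emph{gauge action from time $x$}. It preserves the vectors $g_tv_i$.

If the letters from $t+1$ to $t'$ form a reduced word for $w$, and $g_{t'}=g_te\bar w$, then $\phi_{t'}$
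is determined by
\begin{align}
\phi_t\,e'\bar w=e\bar w\,\phi_{t'},\qquad e'\in U(w), \label{prop}
\end{align}
since the factorization $U\bar wU=U(w)\bar wU$ is unique. In particular, when $x$ is a multiple of
the period, the gauge action of $U_L$ agrees with \eqref{Lact}.
Therefore every $X_t$ is invariant under $U^-\times U_L$.

\begin{lemma}\label{lem:gauge}
Every $F\in\Rc^{U_L}$ is invariant under the gauge action from time $x$, if $x$ is a sufficiently
negative multiple of the period.
\end{lemma}
\begin{proof}
The group $U$ is generated by $U_L$ and $U(w_*)$, so let $\phi_x\in U(w_*)$.
We claim that $\phi_{x+\ell}=1$, with $\ell$ as in (L2).
A braid move replaces a reduced factor of the word by another reduced word for the same element.
We can change the $z$'s in that factor so that their product is unchanged, and then by \eqref{prop}
$\phi_t$ is unchanged after the factor. Thus we may compute $\phi_{x+\ell}$ with a word beginning with $w_*$.
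For $w=w_*$, \eqref{prop} is solved by $e'=\phi_x^{-1}e$ and $\phi_{t'}=1$, and then all the later
$\phi_t$ equal $1$. This proves the claim. For sufficiently negative $x$, the function $F$ depends
only on $(g_t)_{t\ge x+\ell}$, which is not moved.
\end{proof}

\begin{lemma}\label{lem:pole}
The $X_t$ are algebraically independent, and $\Pc=\Rc^{U^-\times U_L}$.
\end{lemma}
\begin{proof}
Fix $x$. For $y\ge x$, let $S_y=\C[A][z_{x+1},\dots,z_y]$ be the ring of functions on the sequences
$(g_x,\dots,g_y)$ with $g_x\in A$. The ring $\C[A]$ is the Laurent ring in the $\Delta_i(g_x)$, and by \eqref{lin}
\begin{align}
X_y\in z_yX_{y^-}+S_{y-1}\qquad(y>x). \label{tri}
\end{align}
By induction on $y$, the variables $\Delta_i(g_x)$ and $X_{x+1},\dots,X_y$ are algebraically independent,
and $S_y$ is contained in their Laurent ring. Since $x$ and $y$ are arbitrary, the first assertion follows.

We write $\Kc_t$ for $\Kc_v$. Since $Y_t=Y_v$, the element $W_t$ in \eqref{TQ} is $Q'_v$ times a monomial
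in variables other than $X_t$. Hence
\begin{align}
\Kc_t=\C[X_t,\;W_t,\;X_{t'}^{\pm1}\ (t'\ne t)]\subset\Rc[X_{t'}^{-1}:t'\ne t]. \label{Kt}
\end{align}
The ring $\C[G]$ is factorial, its units are the non-zero constants, and the $\Delta_i$ are prime in it.
Taking $g_t$ as the coordinate on $G$, we see that $X_t$ is a prime of the factorial ring $\Rc$.
These primes are pairwise non-associate, since they are algebraically independent.
If $F\in\Pc$, its denominator is a monomial in them, and by \eqref{Kt} this denominator is not divisible
by any $X_t$. So $F\in\Rc$, and $F$ is $U^-\times U_L$-invariant because the $X_t$ are.

Conversely, let $F\in\Rc^{U^-\times U_L}$, and fix $t$. Choose $x<t$ as in Lemma \ref{lem:gauge}, and $y$
such that $F$ depends only on $g_x,\dots,g_y$. A generic $g_x$ lies in $U^-AU$.
By left multiplication by $U^-$ and the gauge action we can move it into $A$, without changing $F$ or
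the variables $X$. So $F$ equals the Laurent polynomial which expresses its restriction in $S_y$.
It remains to prove $S_y\subset\Kc_t$, which we do by induction on $y$.
We have $S_x\subset\Kc_t$ because $x<t$. If $y\ne t^+$, then $X_{y^-}$ is a unit of $\Kc_t$,
and \eqref{tri} gives $z_y\in\Kc_t$. If $y=t^+$, then \eqref{lin} and \eqref{QQ} give
\[
W_t\in z_y\,(X_{t^-}\hat X_t-X_t\hat X_{t^-})+S_{y-1}=z_yD_t+S_{y-1}.
\]
Since $D_t$ is a unit of $\Kc_t$, we again have $z_y\in\Kc_t$.
\end{proof}
This proves Theorem \ref{th1} (ii).

\subsection{Proof of the description of T-functions}
An element $l_0$ of the torus of $L$ acts by $g_t\mapsto g_ta_t$, where $a_0=l_0$ and
$a_t=\bar s_{i_t}^{-1}a_{t-1}\bar s_{i_t}$. So $X_t$ is a weight vector for $G\times L$.
Its $G$-weight is $\omega_{i_t}$. Its $L$-weight is found by two rules.
First, $\Delta_i(g_{t_\kappa})$ carries the fundamental weight of $L_\kappa\cong L$ attached to $i$
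if $i\in K_\kappa$, and the weight zero otherwise.
Second, by \eqref{QQ}, $X_{t^-}X_t$ has the same $L$-weight as $D_t$.

Monomials are weight vectors, and $\Pc$ is stable under both tori. So it is enough to consider a weight
vector $F\in\Pc$, of weight $(\lambda,\mu)$. By Lemma \ref{lem:pole}, $F$ is a highest weight vector in a
rational $G\times L$-module. Hence $\lambda$ and $\mu$ are dominant, and $F$ is invariant if and only if
$\lambda=\mu=0$. By dominance, this is equivalent to $|\lambda|=|\mu|=0$, where $|\cdot|$ is the sum of
the Dynkin labels. In view of \eqref{RG}, we have to compare this condition with the vanishing of
the degrees $\deg_a$ of each monomial of $F$.

\paragraph{Cases (A) and (B).}
We first use the unfolded labels \eqref{dict}. The variable $Q_a(u)$ has weight $(\omega_i,\varpi_j)$,
where $i$ and $j$ are the numbers of plus and minus signs among $p_1,\dots,p_a$.
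Here $\varpi_j$ are the fundamental weights of $L$, and $\varpi_0=\varpi_N=0$.
So $\lambda=\mu=0$ if and only if
\begin{align}
(\deg_1,\deg_2,\dots)=c\,(0^{h-1},(1,-1)^N,0^{M-N-h})\quad\text{for some }c\in\Z. \label{ker}
\end{align}
The centre of $GL_N$ acts by conjugating the $g_t$ at the ends of the periods by
$\mathrm{diag}(1^h,\zeta,\dots,\zeta,1^{M-N-h})$, with $N$ entries $\zeta$.
This multiplies $Q_a(u)$ by $\zeta^j$ and by a factor depending only on $i$.
A monomial satisfying \eqref{ker} is thus multiplied by $\zeta^{-cN}$. This settles (A).

In (B) the degrees are $\deg_a+\deg_{2n+1-a}$. They vanish on \eqref{ker}, which changes sign under reversal.
Conversely, $|\lambda|=\sum_a\deg_a$ and $|\mu|=\sum_{0<j<N}\deg_a$. Both index sets are stable under
$a\mapsto2n+1-a$, so the vanishing of the folded degrees implies $|\lambda|=|\mu|=0$.

\paragraph{Case (D).}
Let $l\ge2$. For $a\le n-2$ the weights are as above, except that $j=l-1$ gives $\varpi_{l-1}+\varpi_l$.
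The spinor variable $f_{i,\nu}$ has $G$-weight $\omega_i$, and its $L$-weight alternates between
$\varpi_{l-1}$ and $\varpi_l$ with $\nu$. So the labels $n-1,n$ record the $G$-weight if $p_n=+$,
and the $L$-weight if $p_n=-$. In both cases $|\lambda|$ and $|\mu|$ are linear in the degrees,
and so they vanish when the degrees do.

Conversely let $\lambda=\mu=0$. From $\lambda_{m-1}=\lambda_m=0$ we get $\deg_{n-1}+\deg_n=0$.
Then $\mu_{l-1}+\mu_l=0$ gives $\deg_{n-2}=0$. The conditions on the two spinor labels of $\lambda$
(if $p_n=+$) or of $\mu$ (if $p_n=-$) now give $\deg_{n-1}=\deg_n=0$.
The other conditions read $\deg_a+\deg_{a+1}=0$ for $h\le a\le n-3$, and $\deg_a=0$ for $a<h$.
So all the degrees vanish.

If $l=1$, then $p_n=-$, and $H$ acts through the cocharacter $\alpha_m^\vee-\alpha_{m-1}^\vee$, which each
period inverts. Its charge is $\pm(\deg_n-\deg_{n-1})$. By dominance, $\lambda=0$ is equivalent to
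$\deg_1=\dots=\deg_{n-2}=\deg_{n-1}+\deg_n=0$. This settles (D).

\paragraph{Cases (F) and (G).}
The two rules give
\begin{align*}
\text{(F)}:\quad&\lambda_1+\lambda_5=\deg_1,\qquad \lambda_3=\deg_3,\qquad \lambda_2+\lambda_4=\deg_2+\deg_4,\\
&|\mu|=\deg_1+2\deg_2+\deg_3;\\
\text{(G)}:\quad&\lambda_0=\deg_1,\qquad \lambda_1+\lambda_2+\lambda_3=\deg_2+\deg_3,\qquad |\mu|=\deg_1+\deg_2 .
\end{align*}
In each case the right hand sides are linearly independent, so they vanish exactly when all the degrees do.
This completes the proof of Theorem \ref{th1}. \qed

\subsection{Proof of the solutions}
We now prove Theorem \ref{th2}.

(i) By \eqref{Wr}, $T_i(x,y)$ is invariant under $G\times U_L$, so it is pole-free by Theorem \ref{th1} (ii).
Write $g_t\in n_ta_tU$ with $n_t\in U^-$ and $a_t\in A$, and let $j=i_t$.
Then $g_t\in n_{t-1}a_{t-1}b_j(z)U$ for some $z$, and
$b_j(z)\in y_j(1/z)\,\alpha_j^\vee(z)\,U$. Hence $z=X_t/X_{t^-}$.
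Since $\alpha_j(a_{t-1})=X_{t^-}^2/D_t$, we obtain $n_t=n_{t-1}y_j(\tau_t)$.
The minor $\Delta_{w_0\omega_i,\omega_i}$ is invariant under $U$ on both sides, and \eqref{tab} follows.
Its last factor is a polynomial in the $\tau_t$ with non-negative integer coefficients,
by [Theorem 5.8 in \cite{BZ01}].

(ii) Put $g=g_{x-1}^{-1}g_{y-1}$ and $w=w_0s_i=s_{i^*}w_0$, and abbreviate
$\Delta_{w\omega_i,w'\omega_i}(g)$ by $\Delta_{w,w'}$. By \eqref{frame},
\[
\begin{pmatrix}T_i(x-1,y-1)&T_i(x-1,y)\\T_i(x,y-1)&T_i(x,y)\end{pmatrix}
=\begin{pmatrix}0&1\\-1&z_x\end{pmatrix}
\begin{pmatrix}\Delta_{w,1}&\Delta_{w,s_i}\\\Delta_{w_0,1}&\Delta_{w_0,s_i}\end{pmatrix}
\begin{pmatrix}1&z_y\\0&1\end{pmatrix}.
\]
By \eqref{FZ} its determinant is $\prod_{j\sim i}T_j(x-1,y-1)$, which equals $\prod_{j\sim i}T_j(x,y)$.
This is \eqref{Tsys}.

There is $\ell_0$ such that any $\ell_0$ consecutive letters contain a reduced word for $w_0$ as a subword.
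The $\tau_t$ are algebraically independent, since $\tau_t$ involves $X_t$ and otherwise only earlier variables.
So \eqref{tab} shows that $T_i(x,y)\ne0$ for $y-x\ge\ell_0$.
Now let $y-x>\ell_0$. Then $T_i(x-1,y)$ equals $T_i(x,y)$ if $i_x\ne i^*$, and $T_i(x-1,y-1)$ if $i_y\ne i$.
In the remaining case \eqref{Tsys} expresses it through shorter intervals.
Up to shifts by periods there are only finitely many intervals of length at most $\ell_0+1$.

(iii) By Theorem \ref{th1} (iii), $F$ is invariant under $G$. We may therefore replace every $g_t$ by
$\bar w_0^{-1}g_x^{-1}g_t$. This replaces $X_t$ by $T_{i_t}(x,t)$.
For sufficiently negative $x$, the latter is non-zero for all the finitely many $t$ which occur in $F$. \qed

\subsection{Examples and the character limit}
Consider (B) with $s=0$. Then $G=SL_{2r}$ and $H=1$, so $\Tc$ is a polynomial ring.
Write $[a;u,u']$ for the pairing \eqref{Wr} of the vectors whose highest components are $Q_a(u)$ and $Q_a(u')$.
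For $a<r$ the difference $u'-u$ must be odd, and we put $[0;u,u']=1$. Then \eqref{Tsys} reads
\begin{align*}
&[a;u-2,u'-2][a;u,u']-[a;u-2,u'][a;u,u'-2]\\
&\hspace{90pt}=[a-1;u-1,u'-1][a+1;u-1,u'-1]\qquad(a<r),\\[3pt]
&[r;u-1,u'-1][r;u,u']-[r;u-1,u'][r;u,u'-1]\\
&\hspace{90pt}=\begin{cases}
[r-1;u-1,u'-1][r-1;u,u']&(u'-u\text{ odd}),\\
[r-1;u-1,u'][r-1;u,u'-1]&(u'-u\text{ even}).
\end{cases}
\end{align*}
This is the T-system of type $B_r$ in \cite{T21}, where $\mathbb T_{a,j}$ corresponds to $u'-u=2j+2r-1$
for $a<r$, and $\mathbb T_{r,j}$ to $u'-u=j+2r-1$.

For the exceptional algebras, setting all the Q-functions equal to $1$ in \eqref{tab} counts the terms of a
T-function with multiplicity. For $G(3)$, $T_1(0,15)$ is a T-function and its Wronskian form has $8$ terms.
Its value is the number of subwords $102301$ and $103201$ in $102\,301\,203\,102\,301$, which is $32$.
For $F(4)$, $T_2(4,20)$ is a T-function and its Wronskian form has $15$ terms. Its value is
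\[
\begin{vmatrix}11&20\\4&11\end{vmatrix}=41 .
\]
In both cases the value is $\dim\g+1$, the dimension of $\g\oplus\C$.

\section{Concluding remarks}
We have shown that the analytic Bethe ansatz of $sl(M|N)$, $osp(M|2s)$, $F(4)$ and $G(3)$, with non-zero
Killing form, is governed by an ordinary simply laced group. The difference from the non-graded case is
the residual symmetry $H$.

Two questions are not answered here. First, we have not treated $sl(n|n)$, $osp(2s+2|2s)$ and $D(2,1;\alpha)$,
whose Killing form vanishes. For the first two our formulas would require $L=G$, which leaves no room for a word.
Second, our theorems concern pole-free functions. We have not proved that each $T_i(x,y)$ is the $q$-character
of a simple module over a (shifted) quantum affine superalgebra, although its positivity and the values
$32$ and $41$ suggest this. The realization of the vectors $\Qv_t$ as operators, which is the second problem
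in section 4 of \cite{T21}, is also beyond the scope of this paper.

\end{document}
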